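# Rankers over Linear Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fragments $\mathrm{FO}^2$, $\Sigma_2\cap\mathrm{FO}^2$, $\Pi_2\cap\mathrm{FO}^2$, and $\Delta_2$ over words indexed by arbitrary linear orders. Dartois, Kufleitner, and Lauser described these four fragments by rankers for words of length at most $\omega$. We obtain ranker descriptions of all four over every class of linear orders which is closed under doubling a point. This covers bi-infinite, ordinal, scattered, and countable words, as well as the class of all words. The main step is an interpolation theorem: whenever a $\Sigma_2$-sentence implies a positive combination of $\mathrm{FO}^2$-sentences and $\Pi_2$-sentences, some positive ranker language lies in between. Our description of $\mathrm{FO}^2$ is exact with respect to quantifier depth and alternation. We also solve an open problem of Dartois, Kufleitner, and Lauser by showing that every unambiguous polynomial of finite and $\omega$-words is a finite disjoint union of unambiguous monomials.

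## 1 Introduction

We study small fragments of first-order logic $\mathrm{FO}[<]$ over labeled linear orders. For finite words, two-variable logic $\mathrm{FO}^2$ coincides with $\Delta_2=\Sigma_2\cap\Pi_2$ [14]. For the set $\Gamma^\infty$ of words of length at most $\omega$, it splits into the four different classes $\mathrm{FO}^2$, $\Sigma_2\cap\mathrm{FO}^2$, $\Pi_2\cap\mathrm{FO}^2$, and $\Delta_2$, see [4]. Less is known beyond $\omega$. Over countable words, Manuel and Sreejith [10] gave several characterizations of $\mathrm{FO}^2$, including a decidable one, and Adsul, Sarkar, and Sreejith [1] characterized the Boolean closure of $\Sigma_1$. We know of no earlier description of $\Sigma_2\cap\mathrm{FO}^2$ or $\Pi_2\cap\mathrm{FO}^2$ over bi-infinite, ordinal, or countable words.

A *ranker* is a list of instructions, each of which moves to the next or to the previous occurrence of some letter. Weis and Immerman [15] used rankers for describing quantifier alternation in $\mathrm{FO}^2$ over finite words. Dartois, Kufleitner, and Lauser [3] extended rankers to $\Gamma^\infty$ and characterized all four fragments. In their setting, only the right end of a word can lack a nearest occurrence of a letter. In a general linear order this can happen anywhere and in both directions. We handle it in two ways. In the *limit semantics*, a ranker moves to the cut at which the occurrences accumulate. In a *run*, it still does so when moving right, but when moving left it chooses an arbitrary occurrence. Comparing limits yields *tests*. Quantifying over runs yields *existential* and *universal* ranker languages, which take the roles of the eager and lazy ranker languages of [3].

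Let $\mathcal K$ be a class of linear orders which is closed under replacing a point by two adjacent points, and let $L$ be a language of words indexed by orders in $\mathcal K$. We prove the following.

- $L\in\mathrm{FO}^2$ if and only if $L$ is a Boolean combination of tests. Quantifier depth and alternation correspond exactly to length and changes of direction (Theorem 1).
- $L\in\Sigma_2\cap\mathrm{FO}^2$ if and only if $L$ is a positive existential ranker language (Theorem 2). More generally, such languages interpolate between $\Sigma_2$ and positive combinations of $\mathrm{FO}^2$ and $\Pi_2$ (Theorem 3).
- $L\in\Pi_2\cap\mathrm{FO}^2$ if and only if $L$ is a positive universal ranker language (Theorem 5).
- $L\in\Delta_2$ if and only if $L$ has both forms. If $\mathcal K$ is closed under suborders and finite sums, then $\Delta_2$ is generated by one of four explicit families of tests (Theorem 4).

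We also show that $\Sigma_2\cap\mathrm{FO}^2$ and $\Pi_2\cap\mathrm{FO}^2$ are decidable for regular languages of countable words (Corollary 1).

Two of the open problems in [3] concern infinite words. The first is the conjecture that rankers describe alternation within $\mathrm{FO}^2$. Algebraic and topological descriptions over $\omega$-words have been found since. The half-levels are due to Henriksson and Kufleitner [7], extending [6], and the full levels to Boussidan and Kufleitner, see [8]. Theorem 1 gives a ranker description over all linear orders, although for our semantics rather than those of [3]. The second problem asks whether unambiguous polynomials in $\Gamma^\infty$ can be made disjoint. Theorem 6 shows that they can.

The proofs in [3] pass through unambiguous polynomials and temporal logics. We take another route, since in a word such as $a^{\mathbb Z}$ no position can be singled out. Our rankers search for witnesses of a $\Sigma_2$-sentence by repeatedly lowering upper bounds on their positions. This is the arc consistency method for max-closed constraints, cf. Jeavons and Cooper [9], stopped after a fixed number of rounds. We show that a word which survives sufficiently many rounds can be turned into a model by inserting finitely many letters at places where $\mathrm{FO}^2$ does not notice them.

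## 2 Preliminaries

Let $\Gamma$ be a finite alphabet. A *word* is a linear order of any cardinality whose elements, the *positions*, are labeled by letters of $\Gamma$. Isomorphic words are identified. The set of letters of $\alpha$ is $\mathrm{alph}(\alpha)$. For $A\subseteq\Gamma$, the class of all words over $A$ is $A^\diamond$, and $A^\infty=A^*\cup A^\omega$. A *factor* is the restriction of a word to an interval, and a *subword* is the restriction to a finite set of positions.

For a class $\mathcal K$ of linear orders, $\Gamma^{\mathcal K}$ is the class of words whose order type is in $\mathcal K$. We call $\mathcal K$ *stable* if it is closed under replacing a point by two adjacent points. We call it *additive* if it contains the finite orders and is closed under suborders and finite sums. Additive classes are stable. The finite orders, the ordinals, the scattered orders, the countable orders, and all orders form additive classes. The orders of type at most $\omega$ form a stable class, and so do $\{\omega\}$ and $\{\mathbb Z\}$. We write $\omega^*$ for the reverse of $\omega$.

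A *cut* is a downward closed set $c$ of positions. We write $x<c$ if $x\in c$, and $c<x$ otherwise. Cuts are linearly ordered by inclusion, with least element $0$ and greatest element $\infty$. The cuts immediately before and after a position $x$ are $x^-$ and $x^+$. If $p,q$ are positions or cuts, then $\alpha(p,q)$ is the possibly empty factor on the positions $x$ with $p<x<q$. A square bracket includes the respective position.

For $n\ge1$, a word is *$(B,n)$-rich* if it is a product of $n$ *pieces*, each with alphabet exactly $B$. Such a word has all words over $B$ of length at most $n$ as subwords. This gives the following observation.

**(R)** Replacing a $(B,n)$-rich factor by any word in $B^\diamond$ creates no new subwords of length at most $n$.

A set $B$ of letters is *coinitial* in a non-empty word if every position is preceded by all letters of $B$. *Cofinal* is defined symmetrically. If $B$ is cofinal in $\beta$ or coinitial in $\gamma$, and if $\delta\in B^\diamond$, then $\beta\delta\gamma$ arises from $\beta\gamma$ by a *limit insertion*.

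### 2.1 Fragments of First-Order Logic

Atomic formulas are $\top$, $\lambda(x)=a$, $x=y$, and $x<y$. The fragment $\mathrm{FO}^2$ uses only the variables $x$ and $y$. We write $\alpha\equiv_n\beta$ if $\alpha$ and $\beta$ satisfy the same $\mathrm{FO}^2$-sentences of quantifier depth at most $n$. The fragment $\Sigma_2$ consists of the prenex sentences with prefix in $\exists^*\forall^*$. We also admit their positive Boolean combinations, which only matters on the empty word. The negations of $\Sigma_2$-sentences form $\Pi_2$. Positive Boolean combinations are finite and include the empty union and the empty intersection.

A sentence $\varphi$ defines the language $L(\varphi)\subseteq\Gamma^\diamond$. We say that $L\subseteq\Gamma^{\mathcal K}$ is definable in a fragment if $L=L(\varphi)\cap\Gamma^{\mathcal K}$ for some $\varphi$ in the fragment. The same convention applies to tests and ranker languages. Intersections of fragments are intersections of language classes, so they depend on $\mathcal K$.

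A *pattern* is a language $P=D_0a_1D_1\cdots a_kD_k$ with $a_j\in\Gamma$, where $D_j$ consists of all words having no subword in some finite set $W_j\subseteq\Gamma^+$. Its *size* is the least $l\geq 1$ which bounds $k$ and the lengths of the words in all $W_j$. In a factorization according to $P$, the positions of the $a_j$ are the *markers* and the factors in the $D_j$ are the *gaps*. Deleting positions other than markers preserves membership in $P$. The first part of the next lemma is the usual normal form argument for $\Sigma_2$.

**Lemma 1** *If $\varphi\in\Sigma_2$, then $L(\varphi)$ is a finite union of patterns. Every pattern is closed under limit insertions.*

*Proof:* Since $\{\varepsilon\}$ is a pattern, we may assume $\varphi=\exists x_1\cdots\exists x_p\forall y_1\cdots\forall y_l\colon\nu$ with $\nu$ quantifier-free. Let $\alpha\models\varphi$ and factorize $\alpha=\alpha_0a_1\alpha_1\cdots a_k\alpha_k$ at the $k\le p$ positions of some witnesses. Let $W_j$ consist of the words of length at most $l$ which are not subwords of $\alpha_j$. The resulting pattern contains $\alpha$. In any word of this pattern, every $l$-tuple of positions has, together with the markers, the same labels and order as some $l$-tuple of $\alpha$. Hence the pattern is contained in $L(\varphi)$. Only finitely many patterns arise in this way.

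Let $\beta\gamma$ belong to a pattern, let $B\neq\emptyset$ be coinitial in $\gamma$, and let $\delta\in B^\diamond$. Some non-empty prefix $\gamma'$ of $\gamma$ has no marker, and inserting $\delta$ enlarges the gap containing $\gamma'$. Consider an occurrence of a subword in the enlarged gap. Its part in $\delta$ can be moved into $\gamma'$, in front of its part in $\gamma$. So the gap has no new subwords. The cofinal case is symmetric. □

## 3 Rankers

A *ranker* consists of a start symbol $0$ or $\infty$, followed by a finite sequence of instructions $\mathsf X_a$ and $\mathsf Y_a$ with $a\in\Gamma$. Instructions are executed from left to right. The number of instructions of $r$ is $|r|$, and $\mathrm{bl}(r)$ is the number of maximal blocks of instructions with the same direction. For $w=b_1\cdots b_p$ we abbreviate $\mathsf X_{b_1}\cdots\mathsf X_{b_p}$ by $\mathsf X_w$, and likewise for $\mathsf Y_w$.

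### 3.1 The Limit Semantics

For a cut $c$ of $\alpha$ we define the cuts
$$\begin{aligned}
\mathsf X_a(c)&=\{x\mid \text{there is no $a$-position $y$ with } c<y<x\},\\
\mathsf Y_a(c)&=\{x\mid \text{there is an $a$-position $y$ with } x<y<c\}.
\end{aligned}$$
Thus $\mathsf X_a$ jumps over the next $a$ if there is a next one. Otherwise it moves to the infimum of the $a$-positions to the right of $c$, which is $\infty$ if there are none. The instruction $\mathsf Y_a$ is its mirror image, and both maps are monotone. Every ranker $r$ now determines a cut $r(\alpha)$. Induction on $|w|$ shows that for all positions $x$,
$$\mathsf X_w(c)<x\quad\text{iff}\quad c<x\ \text{ and $w$ is a subword of }\alpha(c,x).\tag{1}$$
In particular, $b$ occurs to the right of $\mathsf X_w(c)$ if and only if $wb$ is a subword of $\alpha(c,\infty)$.

The condition $r(\alpha)<x$ is expressed by the $\mathrm{FO}^2$-formula $\varrho_r(x)$ given by $\varrho_0=\top$, $\varrho_\infty=\neg\top$, and
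$$\begin{aligned}
\varrho_{r\mathsf X_a}(x)&=\exists y\colon y<x\wedge\lambda(y)=a\wedge\varrho_r(y),\\
\varrho_{r\mathsf Y_a}(x)&=\forall y\colon (x<y\wedge\lambda(y)=a)\to\varrho_r(y).
\end{aligned}\tag{2}$$
For rankers $r,s$ and a letter $a$, the *test* $T(r,a,s)$ consists of all words $\alpha$ such that $a$ occurs in $\alpha(r(\alpha),s(\alpha))$. It is an *$(m,n)$-test* if both $r\mathsf X_a$ and $s\mathsf Y_a$ have at most $m$ blocks and at most $n$ instructions.

**Example 1** The test $T(\infty\mathsf Y_b,\,a,\,\infty\mathsf Y_b\mathsf X_a)$ contains $\alpha=(ab)^\omega a^\omega$ but not $\beta=(ab)^\omega a^{\mathbb Z}$. However, $\beta$ arises from $\alpha$ by a limit insertion, and $\alpha$ arises from $\beta$ by a deletion which spares any given finite set of positions. By Lemma 1, the two words satisfy the same $\Sigma_2$-sentences. So, unlike over $\Gamma^\infty$, the fragment $\mathrm{FO}^2$ is not contained in the Boolean closure of $\Sigma_2$. This is why we need a second semantics. ◊

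### 3.2 Runs

A *run* of $r$ begins at the cut given by the start symbol. An instruction $\mathsf X_a$ leads from $c$ to $\mathsf X_a(c)$. An instruction $\mathsf Y_a$ *chooses* an arbitrary $a$-position $y<c$ and leads to $y^-$. If there is no such position, then the attempt fails and is not a run. Using the atomic modalities $\mathsf G_{\bar a}$ and $\mathsf H_{\bar a}$ of [3], and writing $\mathsf F_a$ for the negation of $\mathsf G_{\bar a}$, we define:

- $L^\exists(r)$: there is a run of $r$.
- $L^\exists(r\mathsf G_{\bar a})$: some run of $r$ ends with no $a$ to its right.
- $L^\forall(r\mathsf F_a)$: every run of $r$ ends with an $a$ to its right.
- $L^\forall(r\mathsf H_{\bar a})$: every run of $r$ ends with no $a$ to its left.

A *positive existential ranker language* is a positive Boolean combination of languages of the first two forms. *Positive universal ranker languages* use the last two forms. The complement of $L^\exists(r\mathsf G_{\bar a})$ is $L^\forall(r\mathsf F_a)$, and the complement of $L^\exists(r\mathsf Y_a)$ is $L^\forall(r\mathsf H_{\bar a})$. Since $\mathsf X$-instructions never fail, complementation exchanges the two classes.

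**Example 2** Over $\Gamma^\infty$, the language $L^\exists(\infty\mathsf Y_a\mathsf X_a\mathsf G_{\bar a})$ says that there is a last $a$, like the eager ranker $\mathsf Y_a$ of [3]. The language $L^\exists(\infty\mathsf Y_a\mathsf G_{\bar b})$ contains $(ab)^\omega a^\omega$ but not $(ab)^\omega$. Rankers which insist on nearest occurrences cannot separate these two words: from the right they are undefined, and from the left they stay in the common prefix. ◊

If $r$ ends with $\mathsf Y_a$, then $S_r$ denotes the set of positions chosen in the last step of some run of $r$ on the word at hand. It is downward closed within the $a$-positions.

**Lemma 2** *Over the class of all linear orders, every positive existential ranker language is definable in $\Sigma_2$ and in $\mathrm{FO}^2$.*

*Proof:* For $\Sigma_2$, we existentially quantify the positions chosen by a run. Apart from their labels, we have to check conditions $x<\mathsf X_w(c)$ and possibly one condition "$wa$ is not a subword of $\alpha(c,\infty)$". Here $c$ is $0$, or $\infty$, or $z^-$ for a chosen position $z$. By (1), all these conditions are universal.

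For $\mathrm{FO}^2$, call a cut $c$, depending on the word, *definable* if $c<x$ is expressible in $\mathrm{FO}^2$. As in (2), if $c$ is definable, then so is $\mathsf X_w(c)$. This settles rankers without $\mathsf Y$-instructions. It also shows that $S_r$ is $\mathrm{FO}^2$-definable if the last instruction of $r$ is its only $\mathsf Y$-instruction.

Suppose inductively that $S_r$ is $\mathrm{FO}^2$-definable. It suffices to express, for each $w\in\Gamma^*$, the conditions

(a) $x<\mathsf X_w(z^-)$ for some $z\in S_r$;

(b) $w$ is not a subword of $\alpha(z^-,\infty)$ for some $z\in S_r$.

Indeed, (a) yields $S_{r\mathsf X_w\mathsf Y_b}$, condition (b) with $w=vb$ defines $L^\exists(r\mathsf X_v\mathsf G_{\bar b})$, and $L^\exists(r\mathsf X_v)$ says that $S_r\neq\emptyset$.

Both conditions are false if $S_r=\emptyset$. Otherwise consider the definable cut $c=\{y\mid y<z\text{ for some }z\in S_r\}$. Let $C=\emptyset$ if $S_r$ has a maximum. If not, let $C$ be the largest set of letters which is cofinal in $\alpha(0,c)$. Sentences of $\mathrm{FO}^2$ determine whether $S_r$ is empty and what $C$ is. Write $w=w_1w_2$, where $w_1$ is the longest prefix in $C^*$. We claim that (a) is equivalent to $x<\mathsf X_{w_2}(c)$, and that (b) holds if and only if $w_2$ is not a subword of $\alpha(c,\infty)$. Both of these are $\mathrm{FO}^2$-conditions.

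If $S_r$ has a maximum $z$, then $c=z^-$ and $w_2=w$, and the claim follows by monotonicity. Otherwise $w_1$ is a subword of $\alpha(z^-,c)$ for every $z\in S_r$, and this factor is in $C^\diamond$ for all sufficiently large $z\in S_r$. Let $p$ be $\infty$ or a position to the right of $c$. Then $w$ is a subword of $\alpha(z^-,p)$ for all $z\in S_r$ if and only if $w_2$ is a subword of $\alpha(c,p)$. This proves the claim for (b) and, by (1), for (a) if $c<x$. If $x<c$, then both (a) and $x<\mathsf X_{w_2}(c)$ are true. □

## 4 The Fragment $\mathrm{FO}^2$

We begin with a counterpart of the structure theorem of Weis and Immerman [15] which needs no assumption on the orders. Let $\Sigma^2_{m,n}$ consist of the $\mathrm{FO}^2$-formulas in negation normal form such that the sequence of quantifiers on every path of the parse tree has length at most $n$ and lies in the product $\exists^*\forall^*\exists^*\cdots$ with $m$ factors. Let $\mathrm{FO}^2_{m,n}$ be its Boolean closure.

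**Theorem 1** *Let $\mathcal K$ be any class of linear orders, let $L\subseteq\Gamma^{\mathcal K}$, and let $m,n\geq1$. Then these statements are equivalent:*

1. *$L$ is definable in $\Sigma^2_{m,n}$.*
2. *$L$ is a positive Boolean combination of $(m,n)$-tests and complements of $(m-1,n)$-tests.*

*Consequently, $\mathrm{FO}^2_{m,n}$ defines exactly the Boolean combinations of $(m,n)$-tests.*

The following conditions, in either variable, are called *$(m,n)$-basic*:

- the atomic formulas;
- $r(\alpha)<x$, where $|r|\le n$ and $\mathrm{bl}(r\mathsf X_a)\le m$;
- $x<s(\alpha)$, where $|s|\le n$ and $\mathrm{bl}(s\mathsf Y_a)\le m$;
- the $(m,n)$-tests and the complements of $(m-1,n)$-tests.

The choice of the letter $a$ is irrelevant for counting blocks.

**Lemma 3** *Every formula $\varphi\in\Sigma^2_{m,n}$ is equivalent to a positive Boolean combination of $(m,n)$-basic conditions in the free variables of $\varphi$.*

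*Proof:* We use induction on $m$ and, for fixed $m$ and all $n$, induction on $\varphi$. A negated atomic formula is a disjunction of atomic formulas. Conjunctions and disjunctions are immediate.

If $\varphi$ starts with a universal quantifier, then $\neg\varphi$ is equivalent to a formula in $\Sigma^2_{m-1,n}$. The negation of an $(m-1,n)$-basic condition is a positive combination of $(m,n)$-basic ones, because $\mathrm{bl}(r\mathsf X_a)$ and $\mathrm{bl}(r\mathsf Y_a)$ differ by at most one. This settles the universal case.

Let $\varphi=\exists y\colon\psi$. Write $\psi$ as a disjunction of conjunctions of $(m,n-1)$-basic conditions. Distribute the quantifier, and move the conditions without $y$ out of its scope. Distinguish cases according to the label of $y$ and, if $x$ is free in $\varphi$, the order of $x$ and $y$. The case $x=y$ is handled by substitution. There remain formulas
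$$\exists y\colon\ \lambda(y)=a\ \wedge\ \bigwedge_i r_i(\alpha)<y\ \wedge\ \bigwedge_j y<s_j(\alpha)\ \wedge\ \vartheta$$
where $\vartheta$ is $\top$, or $y<x$, or $x<y$. We may assume that $0$ is among the $r_i$ and that $\infty$ is among the $s_j$. Let $\tau$ be the conjunction of all the $(m,n)$-tests $T(r_i,a,s_j)$. It says that $a$ occurs between the largest $r_i(\alpha)$ and the smallest $s_j(\alpha)$. In the three cases, the formula is equivalent to
$$\tau,\qquad \tau\wedge\bigwedge_i (r_i\mathsf X_a)(\alpha)<x,\qquad \tau\wedge\bigwedge_j x<(s_j\mathsf Y_a)(\alpha),$$
respectively. For instance, the second expression provides two $a$-positions to the right of all $r_i(\alpha)$, one before all $s_j(\alpha)$ and one before $x$. The smaller of the two is a witness for $y$. The converse is clear, and the third case is symmetric. All conditions used are $(m,n)$-basic. □

*Proof (Theorem 1):* "1 ⇒ 2" is Lemma 3 for sentences.

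"2 ⇒ 1": The test $T(r,a,s)$ is defined by $\exists x\colon\lambda(x)=a\wedge\varrho_r(x)\wedge\neg\varrho_s(x)$. By (2), the maximal quantifier sequences of its negation normal form are the reversed instruction sequences of $r\mathsf X_a$ and $s\mathsf Y_a$, with the direction of the last instruction read as $\exists$ and the other as $\forall$. So $(m,n)$-tests are definable in $\Sigma^2_{m,n}$, and so are complements of $(m-1,n)$-tests. □

We will use the following pumping property. It is well known for finite words, cf. [14].

**Lemma 4** *If $\mu,\nu$ are $(B,n)$-rich and $\gamma,\gamma'\in B^\diamond$, then $\alpha\mu\gamma\nu\beta\equiv_n\alpha\mu\gamma'\nu\beta$ for all words $\alpha,\beta$.*

*Proof:* We may assume $B\neq\emptyset$. Let $\mu=\mu_1\cdots\mu_n$ and $\nu=\nu_n\cdots\nu_1$ be the factorizations into pieces. We claim that a ranker with $i<n$ instructions determines a cut of $\alpha\mu_1\cdots\mu_i$ or a cut of $\nu_i\cdots\nu_1\beta$, and that this cut does not depend on $\gamma$.

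This is clear for $i=0$. For the step, assume by symmetry that the current cut $c$ is on the left side. Then $\mathsf Y_a(c)$ only depends on the prefix before $c$. If $a$ occurs after $c$ in $\alpha\mu_1\cdots\mu_{i+1}$, then $\mathsf X_a(c)$ is determined within this prefix. Otherwise $a\notin B$, and $\mathsf X_a(c)$ is the cut $\mathsf X_a(0)$ of $\beta$. This proves the claim.

The factor between two such cuts either avoids $\gamma$ or contains $\mu_n\gamma\nu_n$. So its alphabet does not depend on $\gamma$, and Theorem 1 applies. □

## 5 The Fragment $\Sigma_2\cap\mathrm{FO}^2$

We now come to the main result.

**Theorem 2** *Let $\mathcal K$ be stable and let $L\subseteq\Gamma^{\mathcal K}$. Then these statements are equivalent:*

1. *$L$ is definable in $\Sigma_2$ and in $\mathrm{FO}^2$.*
2. *$L$ is definable in $\Sigma_2$ and by a positive Boolean combination of $\mathrm{FO}^2$-sentences and $\Pi_2$-sentences.*
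3. *$L$ is a positive existential ranker language.*
4. *$L$ is defined by a $\Sigma_2$-sentence and by an $\mathrm{FO}^2$-sentence which are equivalent over all linear orders.*

*If $\mathcal K$ is additive, then a further equivalent statement is:*

5. *$L$ is definable in $\mathrm{FO}^2$ and closed under limit insertions within $\Gamma^{\mathcal K}$.*

The essential implication is a special case of the following interpolation theorem.

**Theorem 3** *Let $\varphi\in\Sigma_2$, and let $\psi$ be a positive Boolean combination of $\mathrm{FO}^2$-sentences and $\Pi_2$-sentences. There is a positive existential ranker language $R\supseteq L(\varphi)$ such that for every stable class $\mathcal K$,*
$$L(\varphi)\cap\Gamma^{\mathcal K}\subseteq L(\psi)\quad\text{implies}\quad R\cap\Gamma^{\mathcal K}\subseteq L(\psi).$$

Fix a pattern $P=D_0a_1D_1\cdots a_kD_k$ of size $l$ with sets $W_0,\dots,W_k$ of forbidden subwords. An *$N$-descent* in a word $\beta$ is a family of $a_j$-positions $x_j^t$, for $1\le j\le k$ and $0\le t\le N$, such that for all $s<t$:

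- (D1) $x_j^t\le x_j^s$ for $1\le j\le k$;
- (D2) $x_j^t<x_{j+1}^s$ for $1\le j<k$;
- (D3) $\beta(x_j^s,x_{j+1}^t)\in D_j$ for $0\le j\le k$.

Here $x_0^t$ is the cut $0$ and $x_{k+1}^t$ is the cut $\infty$. The factor in (D3) is empty if $x_{j+1}^t\le x_j^s$. Since $D_j$ is closed under factors, it suffices to verify the three conditions for $t=s+1$.

**Lemma 5** *For every $N\geq1$ there is a positive existential ranker language $R_N\supseteq P$ all of whose words have an $N$-descent.*

*Proof:* If $k=0$, then $P$ is the intersection of the languages $L^\exists(0\mathsf X_v\mathsf G_{\bar b})$ with $vb\in W_0$, and we take $R_N=P$. Let $k\ge1$. On a word $\beta$, let $S_j^0$ be the set of all $a_j$-positions. Let $S_j^{t+1}$ consist of those $x\in S_j^t$ for which

(i) if $j<k$, then $x<y$ for some $y\in S_{j+1}^t$, and

(ii) for every $w\in W_{j-1}$ there is $z\in S_{j-1}^t$ such that $w$ is not a subword of $\beta(z,x)$.

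For $j=1$ we use $z=0$ in (ii).

We define finite non-empty sets $\mathcal R_j^t$ of rankers ending with $\mathsf Y_{a_j}$ by $\mathcal R_j^0=\{\infty\mathsf Y_{a_j}\}$ and
$$\mathcal R_j^{t+1}=\mathcal R_j^t\ \cup\ \{r\mathsf Y_{a_j}\mid r\in\mathcal R_{j+1}^t\}\ \cup\ \{r\mathsf X_{a_{j-1}}\mathsf X_w\mathsf Y_{a_j}\mid r\in\mathcal R_{j-1}^t,\ w\in W_{j-1}\}.$$
For $j=k$ the second set is omitted. For $j=1$ the third set is $\{0\mathsf X_w\mathsf Y_{a_1}\mid w\in W_0\}$.

We claim that $S_j^t=\bigcap_{r\in\mathcal R_j^t}S_r$. The sets in this intersection are downward closed within the $a_j$-positions, so they form a finite chain. Hence their intersection contains an element with a given property if and only if each of them does. The claim now follows by induction on $t$. The second set of rankers expresses (i). The third expresses (ii), by (1) and since $\mathsf X_{a_{j-1}}(z^-)=z^+$ for every $a_{j-1}$-position $z$.

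Let $R_N$ be the intersection of all $L^\exists(r)$ with $r\in\bigcup_j\mathcal R_j^N$ and all $L^\exists(r\mathsf X_{a_k}\mathsf X_v\mathsf G_{\bar b})$ with $r\in\mathcal R_k^N$ and $vb\in W_k$. By the same chain argument, $\beta\in R_N$ if and only if all $S_j^N$ are non-empty and for every $w\in W_k$ there is $z\in S_k^N$ such that $w$ is not a subword of $\beta(z,\infty)$. If $\beta\in P$, then its $j$-th marker belongs to $S_j^t$ for all $t$. Thus $P\subseteq R_N$.

Let $\beta\in R_N$. Choose $x_j^N\in S_j^N$. By taking a maximum of finitely many witnesses, we can ensure $\beta(x_k^N,\infty)\in D_k$. Suppose that all $x_j^{t+1}\in S_j^{t+1}$ have been chosen, and fix witnesses of (i) and (ii) for each of them. Let $x_j^t\in S_j^t$ be the maximum of $x_j^{t+1}$, the witness of (i) for $x_{j-1}^{t+1}$ if $j>1$, and the witnesses of (ii) for $x_{j+1}^{t+1}$ if $j<k$. Both (i) and (ii) remain true when a witness is increased. Therefore we obtain an $N$-descent. □

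**Lemma 6** *For every $M\ge1$ there is $N\geq 1$ with the following property. If $\beta$ has an $N$-descent, then there are finitely many disjoint factors $\mu_i$ of $\beta$, non-empty sets $C_i\subseteq\Gamma$, and words $w_i\in C_i^*$ such that*

- *each $\mu_i$ is $(C_i,M)$-rich, and*
- *inserting each $w_i$ immediately after an arbitrary position of $\mu_i$ yields a word in $P$.*

*Proof:* Let $q=M+2l$. Color each pair $s<t$ by the alphabets of $\beta[x_j^t,x_j^s)$ for $1\le j\le k$ and by the truth values of $x_j^s<x_{j+1}^t$ for $1\le j<k$. The number of colors only depends on $k$ and $\Gamma$. By Ramsey's theorem, we can choose $N$ such that there are always $q+1$ indices all of whose pairs have the same color. After renumbering them, we have a $q$-descent with only one color.

Let $B_j$ be the common alphabet of the factors $\beta[x_j^t,x_j^s)$ with $s<t$. It is also the alphabet of $\beta(x_j^t,x_j^s]$, since both endpoints are labeled by $a_j$. If $B_j=\emptyset$, then $x_j^t$ does not depend on $t$. Otherwise $a_j\in B_j$.

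Call $j\in\{1,\dots,k-1\}$ *linked* if $x_{j+1}^t\le x_j^s$ for all $s<t$. All other $j\in\{0,\dots,k\}$ are *free*.

*Free indices.* If $j$ is free, then
$$\beta(x_j^q,x_{j+1}^0)\in D_j,\qquad\text{and}\qquad x_j^0<x_{j+1}^q\ \text{ if }1\le j<k.\tag{3}$$
The inequality holds because all pairs have the same color. For the first statement, (D3) gives $\beta(x_j^l,x_{j+1}^{q-l})\in D_j$. If $j\geq1$, we replace the $(B_j,l)$-rich prefix $\beta(x_j^l,x_j^0]$ of this word by $\beta(x_j^q,x_j^0]$. If $j<k$, we replace its $(B_{j+1},l)$-rich suffix $\beta[x_{j+1}^q,x_{j+1}^{q-l})$ by $\beta[x_{j+1}^q,x_{j+1}^0)$. By (R), the result $\beta(x_j^q,x_{j+1}^0)$ is still in $D_j$.

*Linked indices.* If $j$ is linked, then together with (D2) we have
$$x_{j+1}^{t+1}\le x_j^t\qquad\text{and}\qquad x_j^{t+1}<x_{j+1}^t\qquad\text{for all }t<q.\tag{4}$$
Hence $[x_j^2,x_j^1)\subseteq[x_{j+1}^3,x_{j+1}^0)$ and $[x_{j+1}^2,x_{j+1}^1)\subseteq[x_j^3,x_j^0)$. Moreover, $x_j^2<x_{j+1}^1\le x_j^0$. It follows that $B_j=B_{j+1}\neq\emptyset$.

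*The new markers.* Partition $\{1,\dots,k\}$ into maximal intervals $G=\{g,\dots,h\}$ such that $g,\dots,h-1$ are linked. If $B_g=\emptyset$, then $g=h$, and we use $x_g^0$ as the $g$-th marker. Otherwise put
$$C_G=B_g,\qquad \mu_G=\beta[x_g^{q-l},x_g^l),\qquad w_G=a_g\cdots a_h.$$
Then $\mu_G$ is $(C_G,M)$-rich and $w_G\in C_G^*$. By (4) and (D1), we have $x_i^{t+l}\le x_j^t$ for all $i,j\in G$ and $t\le q-l$. Therefore,
$$\mu_G\text{ lies within }[x_j^q,x_j^0)\text{ for every }j\in G.\tag{5}$$
Insert $w_G$ immediately after any position of $\mu_G$, and use its letters as the markers $g,\dots,h$.

By (3) and (5), the factors $\mu_G$ are disjoint and all markers appear in the correct order. For linked $j$, the $j$-th gap is empty and thus in $D_j$. For free $j$, the $j$-th gap contains no inserted letter, and by (5) it is a factor of $\beta(x_j^q,x_{j+1}^0)$. By (3), it belongs to $D_j$. So the new word is in $P$. □

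*Proof (Theorem 3):* By Lemma 1, it suffices to treat a single pattern $P\subseteq L(\varphi)$ and to take the union of the resulting languages. By the same lemma, the complement of $L(\psi)$ is a finite union of languages $L(\chi)\cap Q$ with $\chi\in\mathrm{FO}^2$ and a pattern $Q$. Let $n\geq1$ bound the depths of all $\chi$ and the sizes of all $Q$. Put $M=(n+1)(2n+1)$, take $N$ from Lemma 6, and take $R=R_N$ from Lemma 5.

Let $\mathcal K$ be stable, and suppose that some $\beta\in R\cap\Gamma^{\mathcal K}$ lies in one of the languages $L(\chi)\cap Q$. Fix markers of $\beta$ for $Q$, and let $\mu_i$, $C_i$, $w_i$ be given by Lemma 6. There are at most $n$ markers, so each $\mu_i$ has $2n+1$ consecutive pieces without a marker. Insert $w_i$ after some position of the middle one of these pieces, and call the resulting word $\beta'$.

We have $\beta'\in P$ by Lemma 6, and $\beta'\in Q$ by (R). Applying Lemma 4 once for each $i$ gives $\beta'\equiv_n\beta$, and hence $\beta'\models\chi$. Finally, the order of $\beta'$ arises from that of $\beta$ by finitely many doublings, so $\beta'\in\Gamma^{\mathcal K}$. Thus $L(\varphi)\cap\Gamma^{\mathcal K}$ is not contained in $L(\psi)$. □

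For the last item of Theorem 2 we need one more lemma. A *product of degree $d$* is a language $E_1\cdots E_d$ in which each $E_i$ is a letter or of the form $A^\diamond$. Products are effectively $\Sigma_2$-definable. To see this, guess the positions of the letters. A factor between them is in $A_1^\diamond\cdots A_j^\diamond$ if and only if it has no positions $y_1\le\dots\le y_j$ with $\lambda(y_i)\notin A_i$ for all $i$. This equivalence follows by induction on $j\geq 1$, removing the longest prefix in $A_1^\diamond$.

**Lemma 7** *Let $\mathcal K$ be additive. Let $L\subseteq\Gamma^{\mathcal K}$ be closed under limit insertions within $\Gamma^{\mathcal K}$ and definable in $\mathrm{FO}^2$ with depth $n\geq1$. Then $L$ is the intersection of $\Gamma^{\mathcal K}$ with a union of products of degree at most $(8n|\Gamma|+3)^{|\Gamma|}$.*

*Proof:* All words in this proof are in $\Gamma^{\mathcal K}$, which is closed under factors and concatenation. Write $\alpha\preceq\beta$ if $\gamma\alpha\delta\in L$ implies $\gamma\beta\delta\in L$ for all $\gamma,\delta$. This preorder is compatible with concatenation. A product is *good* for $\alpha$ if it contains $\alpha$ and if $\alpha\preceq\beta$ for all its words $\beta$. A concatenation of good products is good for the concatenation of the respective words. It suffices to show that every $\alpha$ with alphabet $A$ has a good product of degree at most $(8n|\Gamma|+3)^{|A|}$.

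For $A=\emptyset$ take $\emptyset^\diamond$. Let $A\neq\emptyset$. Call a word over $A$ *small* if it is a single letter or if its alphabet is not $A$. By induction, small words have good products of degree at most $d=(8n|\Gamma|+3)^{|A|-1}$.

Let $z$ list the letters of $A$, let $w=z^n$, and let $c=\mathsf X_w(0)$. Each instruction $\mathsf X_a$ crosses a factor in $(A\setminus\{a\})^\diamond\{\varepsilon,a\}$. So $\alpha(0,c)$ is a concatenation of at most $2n|A|$ small words. If $\alpha(c,\infty)$ has a non-empty small prefix, let $\pi$ be $\alpha(0,c)$ followed by this prefix. By (1), $\pi$ then has the subword $w$ and is $(A,n)$-rich. Otherwise let $\pi=\alpha(0,c)$. In this case $\pi=\alpha$, or $A$ is coinitial in the remainder. Define a suffix $\sigma$ symmetrically.

If $\pi$ and $\sigma$ cover $\alpha$, then $\alpha$ is a concatenation of at most $4n|A|+2$ small words and we are done. Otherwise $\alpha=\pi\alpha'\sigma$ with $\alpha'\ne\varepsilon$. We give a product $E$ containing $\alpha'$, of degree at most $4n|A|+1$, such that $\alpha\preceq\pi\mu\sigma$ for all $\mu\in E$.

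If both $\pi$ and $\sigma$ are $(A,n)$-rich, then $E=A^\diamond$ works by Lemma 4. If not, then $A$ is coinitial or cofinal in $\alpha'$. Hence $\alpha'$ belongs to $E=A^\diamond b_1A^\diamond\cdots b_hA^\diamond$, where $b_1\cdots b_h=ww$. Every $\mu\in E$ can be written as $\mu_1\mu_2$ with two $(A,n)$-rich factors. Let $\pi'=\pi$ if $\pi$ is $(A,n)$-rich, and $\pi'=\pi\mu_1$ otherwise. Similarly, let $\sigma'$ be $\sigma$ or $\mu_2\sigma$. Closure under limit insertions gives $\alpha\preceq\pi'\alpha'\sigma'$. Both $\pi'$ and $\sigma'$ are $(A,n)$-rich, and $\pi\mu\sigma\in\pi'A^\diamond\sigma'$. So Lemma 4 gives $\pi'\alpha'\sigma'\preceq\pi\mu\sigma$.

Placing $E$ between the good products of $\pi$ and $\sigma$ yields a good product for $\alpha$. Its degree is at most $(4n|A|+2)d+4n|A|+1\le(8n|\Gamma|+3)d$. □

*Proof (Theorem 2):* "1 ⇒ 2" and "4 ⇒ 1" are immediate. "2 ⇒ 3": Theorem 3. "3 ⇒ 4": Lemma 2. "1 ⇒ 5": Lemma 1. "5 ⇒ 1" follows from Lemma 7, since there are only finitely many products of each degree. □

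**Example 3** Stability cannot be dropped. Let $\Gamma=\{a\}$ and $\mathcal K=\{\mathbb Z,\mathbb Q+1\}$. The language $\{a^{\mathbb Z}\}$ is defined by "there are two adjacent positions" in $\Sigma_2$, and by "there is no last position" in $\mathrm{FO}^2$. On both $a^{\mathbb Z}$ and $a^{\mathbb Q}$, every ranker stays at its starting cut in the limit semantics. By Theorem 1 and Lemma 2, a positive existential ranker language containing $a^{\mathbb Z}$ therefore contains $a^{\mathbb Q}$. By Lemma 1, it also contains $a^{\mathbb Q}a$. ◊

**Corollary 1** *Given a monadic second-order sentence, it is decidable whether its language of countable words is in $\Sigma_2\cap\mathrm{FO}^2$, and whether it is in $\Pi_2\cap\mathrm{FO}^2$.*

*Proof:* Over countable words, equivalence of monadic second-order sentences is decidable [11], and so is their definability in $\mathrm{FO}^2$ [10]. If the language is in $\mathrm{FO}^2$, we find a defining sentence by enumeration. By Lemmas 1 and 7, it then suffices to compare the language with the finitely many unions of products within the degree bound. For $\Pi_2\cap\mathrm{FO}^2$ we apply this to the complement. □

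## 6 The Fragment $\Delta_2$

The inclusion $\Delta_2\subseteq\mathrm{FO}^2$ of Thérien and Wilke [14] extends to every stable class. For additive classes, the form of $\Delta_2$ only depends on the presence of $\omega$ and $\omega^*$.

**Theorem 4** *Let $\mathcal K$ be stable and let $L\subseteq\Gamma^{\mathcal K}$. Then these statements are equivalent:*

1. *$L$ is definable in $\Delta_2$.*
2. *$L$ is both a positive existential and a positive universal ranker language.*

*If $\mathcal K$ is additive, then a further equivalent statement is:*

3. *$L$ is a Boolean combination of the following tests, where $u,v\in\Gamma^*$ and $a\in\Gamma$:*
   - *(a) arbitrary tests, if $\omega,\omega^*\notin\mathcal K$;*
   - *(b) the tests $T(0\mathsf X_u,a,0\mathsf X_v)$, if $\omega\in\mathcal K$ and $\omega^*\notin\mathcal K$;*
   - *(c) the tests $T(\infty\mathsf Y_u,a,\infty\mathsf Y_v)$, if $\omega\notin\mathcal K$ and $\omega^*\in\mathcal K$;*
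   - *(d) the tests $T(0\mathsf X_u,a,\infty)$, if $\omega,\omega^*\in\mathcal K$.*

Case (a) is the known situation of finite words. For the class of all orders, and for the countable ones, case (d) is an instance of the classical fact that $\Delta_2$ is the Boolean closure of $\Sigma_1$ over the models of a first-order theory, see [2].

We use three standard facts. A finite monoid is $\mathcal R$-trivial if and only if $(xy)^ex=(xy)^e$ for all $x,y$, where $e\geq 1$ is such that all $e$-th powers are idempotent; $\mathcal L$-triviality is symmetric. A language of finite words with a finite $\mathcal R$-trivial syntactic monoid is a finite union of languages $A_0^*a_1A_1^*\cdots a_kA_k^*$ with $a_i\notin A_{i-1}$, see [5]. If the monoid is also $\mathcal L$-trivial, then the language is a Boolean combination of conditions "$w$ is a subword" [13].

**Lemma 8** *Let $\mathcal K$ be additive and let $L\subseteq\Gamma^{\mathcal K}$ be definable in $\Delta_2$. The syntactic monoid of $L\cap\Gamma^*$ is $\mathcal R$-trivial if $\omega\in\mathcal K$, and $\mathcal L$-trivial if $\omega^*\in\mathcal K$.*

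*Proof:* The monoid is finite because $L\cap\Gamma^*$ is first-order definable. Let $\omega\in\mathcal K$ and $u,v,x,y\in\Gamma^*$. By Lemma 1, the word $u(xy)^\omega v\in\Gamma^{\mathcal K}$ lies in a pattern $P$ such that $P\cap\Gamma^{\mathcal K}$ is contained in $L$ or disjoint from $L$. For all large $i$, both $u(xy)^iv$ and $u(xy)^ixv$ arise from this word by deleting positions other than markers. So both are in $L$ or neither is. Taking a large multiple of $e$ for $i$ gives the required identity. The other statement is symmetric. □

*Proof (Theorem 4):* "1 ⇔ 2" follows by applying Theorem 2 to $L$ and to its complement. In particular, $\Delta_2\subseteq\mathrm{FO}^2$.

"3 ⇒ 1": In case (d), the tests say that $ua$ is a subword, which is an existential condition. In cases (a), (b), and (c), all orders in $\mathcal K$ are finite, well-ordered, and reverse well-ordered, respectively. So each instruction of an admissible test finds either a nearest occurrence of its letter or no occurrence at all. A $\Sigma_2$-sentence can guess these outcomes and positions, and verify them universally. It can then assert the presence or the absence of $a$ between the two cuts. Hence the admissible tests are in the Boolean algebra $\Delta_2$.

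"1 ⇒ 3": We first find a Boolean combination $L'$ of admissible tests which agrees with $L$ on finite words. In case (a) we use $\Delta_2\subseteq\mathrm{FO}^2$ and Theorem 1. In case (d) we use Lemma 8 and [13].

In case (b), by Lemma 8 and [5], it suffices to describe $A_0^*a_1\cdots a_kA_k^*$ with $a_i\notin A_{i-1}$. Put $r_i=0\mathsf X_{a_1\cdots a_i}$. We require that the factor between $r_{i-1}$ and $r_i$ contains $a_i$ and no letter outside $A_{i-1}\cup\{a_i\}$, and that no $b\notin A_k$ occurs between $r_k$ and $r_k\mathsf X_b$. Case (c) is symmetric.

By "3 ⇒ 1", the symmetric difference of $L$ and $L'$ is $\Sigma_2$-definable over $\mathcal K$. It has no finite word. Every pattern contains the finite word formed by its markers, so the difference is empty by Lemma 1. □

## 7 The Fragment $\Pi_2\cap\mathrm{FO}^2$

Since universal and existential ranker languages are exact duals, this fragment needs no separate construction.

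**Theorem 5** *Let $\mathcal K$ be stable and let $L\subseteq\Gamma^{\mathcal K}$. Then these statements are equivalent:*

1. *$L$ is definable in $\Pi_2$ and in $\mathrm{FO}^2$.*
2. *$L$ is definable in $\Pi_2$ and by a positive Boolean combination of $\mathrm{FO}^2$-sentences and $\Sigma_2$-sentences.*
3. *$L$ is a positive universal ranker language.*
4. *$L$ is defined by a $\Pi_2$-sentence and by an $\mathrm{FO}^2$-sentence which are equivalent over all linear orders.*

*Proof:* Apply Theorem 2 to $\Gamma^{\mathcal K}\setminus L$. □

## 8 Disjoint Unions of Unambiguous Monomials

We return to $\Gamma^\infty$. A *monomial* $A_1^*a_1\cdots A_k^*a_kA_{k+1}^\infty$ is *unambiguous* if each of its words has only one factorization of this shape. Finite unions of unambiguous monomials are called *unambiguous polynomials*. By Diekert and Kufleitner [4], they are exactly the languages in $\Sigma_2\cap\mathrm{FO}^2$. The next theorem answers the question of [3] whether the union can be made disjoint.

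**Theorem 6** *For $L\subseteq\Gamma^\infty$, these statements are equivalent:*

1. *$L$ is definable in $\Sigma_2$ and in $\mathrm{FO}^2$.*
2. *$L$ is a finite disjoint union of unambiguous monomials.*

We reduce this to finite words. By Thérien and Wilke [14] and Schützenberger [12], every $\mathrm{FO}^2$-definable language of finite words is a finite disjoint union of unambiguous products $A_1^*a_1\cdots A_k^*a_kA_{k+1}^*$.

Let $L$ satisfy item 1. Choose $n\geq1$ such that, within $\Gamma^\infty$, the language $L$ is $\mathrm{FO}^2$-definable with depth $n$ and is a union of patterns of size at most $n$. A finite word is *$B$-saturated* if it has a $(B,2n)$-rich suffix. In particular, every finite word is $\emptyset$-saturated. Put
$$G_B=\{u\in\Gamma^*\mid u\text{ is $B$-saturated and }uB^\infty\subseteq L\},\qquad H_B=G_B\setminus\bigcup_{C\supsetneq B}G_C.$$
Note that $G_BB^*\subseteq G_B$.

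**Lemma 9** *Let $u$ be $B$-saturated, let $\delta\in B^\infty$, and let $B\subsetneq C$. Then $u\delta\in G_CC^\infty$ if and only if $u\in G_C$.*

*Proof:* The implication from right to left is clear. Let $u\delta\in vC^\infty$ with $v\in G_C$. If $v$ is a prefix of $u$, then $u\in G_CC^*\subseteq G_C$.

Otherwise $v=uw$ with $w\in B^*$. The last piece of a $(C,2n)$-rich suffix of $v$ contains a letter outside $B$. It therefore contains $w$ and the $(B,2n)$-rich suffix of $u$ in front of it. So removing $w$ does not change the alphabet of this piece, and $u$ is $C$-saturated. Write $u=u'\mu\nu$ with $(C,n)$-rich factors $\mu,\nu$. For every $\gamma\in C^\infty$, Lemma 4 gives
$$u\gamma=u'\mu\,\nu\gamma\ \equiv_n\ u'\mu\,(\nu w)\,\nu\gamma=v\nu\gamma\in L.$$
Hence $u\in G_C$. □

**Lemma 10** *The language $L$ is the disjoint union of the sets $H_BB^\infty$ with $B\subseteq\Gamma$. Each $H_B$ satisfies $H_BB^*\subseteq H_B$ and is $\mathrm{FO}^2$-definable over finite words.*

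*Proof:* Clearly $H_BB^\infty\subseteq L$. Let $\alpha\in L$. If $\alpha$ is finite, then $\alpha\in G_\emptyset$. Otherwise let $B$ be the set of letters occurring infinitely often in $\alpha$, and fix markers of $\alpha$ for one of the patterns of $L$. Write $\alpha=u\mu\delta$ such that $u$ contains all markers, $\mu$ is finite and $(B,2n)$-rich, and $\delta\in B^\infty$. The pattern contains $u\mu$, and by (R) it contains $u\mu B^\infty$. Thus $\alpha\in G_BB^\infty$.

Every $B$ with $\alpha\in G_BB^\infty$ is the alphabet of a suffix of $\alpha$. Hence these sets $B$ form a non-empty chain. By Lemma 9, we have $\alpha\in H_BB^\infty$ if and only if $B$ is the largest element of the chain. This proves the first statement. Lemma 9 with finite $\delta$ also gives $H_BB^*\subseteq H_B$.

It remains to show that $G_B$ is $\mathrm{FO}^2$-definable. By the usual composition of pebble games, $u\equiv_nu'$ implies $u\delta\equiv_nu'\delta$. So the condition $uB^\infty\subseteq L$ is invariant under $\equiv_n$, and therefore definable.

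A finite word over $B\neq\emptyset$ is $(B,2n)$-rich if and only if it has all words over $B$ of length at most $2n$ as subwords. For the non-trivial direction, repeatedly cut off the shortest prefix with alphabet $B$. If this yields fewer than $2n$ pieces, then their last letters, followed by a letter missing from the remainder, do not form a subword. Now $B$-saturation is this subword condition relativized to the longest suffix in $B^*$. That suffix is defined by $\forall y\ge x\colon\lambda(y)\in B$. □

*Proof (Theorem 6):* "2 ⇒ 1" holds by [4].

"1 ⇒ 2": Let $U_B=H_B\setminus H_BB$. Relativizing to the positions other than the last one shows that $H_BB$ is $\mathrm{FO}^2$-definable, and hence so is $U_B$. We have $H_B=U_BB^*$, and thus $H_BB^\infty=U_BB^\infty$.

Every word in this set has only one factorization $u\delta$ with $u\in U_B$ and $\delta\in B^\infty$. Otherwise there would be $u,uw\in U_B$ with $w\in B^+$, and then $uw\in H_BB^*B\subseteq H_BB$, a contradiction.

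Write $U_B$ as a finite disjoint union of unambiguous products $A_1^*a_1\cdots A_k^*a_kA_{k+1}^*$. Split each final factor $A_{k+1}^*$ into $\{\varepsilon\}$ and the sets $A_{k+1}^*a$ with $a\in A_{k+1}$. Then $U_B$ is a finite disjoint union of unambiguous products of the form $A_1^*a_1\cdots A_j^*a_j$ with $j\ge0$. Append $B^\infty$ to each of them. By the uniqueness just shown, we obtain pairwise disjoint unambiguous monomials with union $H_BB^\infty$. The theorem now follows from Lemma 10. □

## 9 Conclusion

All four fragments considered in [3] have ranker descriptions over every stable class of linear orders. The limit semantics captures $\mathrm{FO}^2$ together with its alternation hierarchy, and runs capture the intersections with $\Sigma_2$ and $\Pi_2$. The table collects the results.

| Fragment | Orders | Description | |
|---|---|---|---|
| $\mathrm{FO}^2_{m,n}$ | any class | Boolean combinations of $(m,n)$-tests | Thm. 1 |
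| $\Sigma_2\cap\mathrm{FO}^2$ | stable | positive existential ranker languages | Thm. 2 |
| $\Pi_2\cap\mathrm{FO}^2$ | stable | positive universal ranker languages | Thm. 5 |
| $\Delta_2$ | stable | languages of both of these forms | Thm. 4 |
| $\Delta_2$ | additive | Boolean closure of one of four families of tests | Thm. 4 |
| $\Sigma_2\cap\mathrm{FO}^2$ | length at most $\omega$ | disjoint unions of unambiguous monomials | Thm. 6 |

### Open Problems

The length of the rankers in Theorem 3 comes from Ramsey's theorem. We do not know whether a polynomial bound in the size of the alphabet and the numbers of quantifiers suffices.

Corollary 1 decides membership in $\Sigma_2$ only for languages in $\mathrm{FO}^2$. Our methods do not decide it for arbitrary regular languages of countable words.

We have not given counterparts of the temporal and interval logics of [3]. It would be interesting to find an interval logic which captures $\Sigma_2\cap\mathrm{FO}^2$ over all linear orders.
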